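# A local analogue of the Grothendieck Section and Hom Conjectures in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be a complete discrete valuation field of characteristic $p$ with perfect residue field. We prove that a wildly ramified homomorphism from the Galois group of $L$ to the fundamental group of an arbitrary connected affine $\mathbb F_p$-scheme comes from an $L$-valued point, provided it distorts the ramification filtration by at most a constant factor. The homomorphism need not be open or injective. We deduce the Hom-form of the local analogue of the Grothendieck Conjecture in characteristic $p$. We also obtain filtered forms of the Section Conjecture for all affine varieties and affinoids over $L$, and of the Hom Conjecture for all smooth affine varieties over $L$. The results hold for every $p$, and also for maximal pro-$p$ quotients.

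## 0. Introduction

We fix a prime number $p$. A *local field* will mean a complete discrete valuation field of characteristic $p$ with perfect residue field. For such a field $L$ we write $\Gamma_L=\operatorname{Gal}(L_{\rm sep}/L)$, and $\Gamma_L^{(v)}$ for the ramification subgroups in the upper numbering. We set $\deg_L=-v_L$, where $v_L$ is the normalised valuation of $L$, extended to $L_{\rm sep}$. A homomorphism defined on $\Gamma_L$ is *wild* if it is non-trivial on the wild inertia subgroup.

Let $R$ be a commutative $\mathbb F_p$-algebra with connected spectrum. Let $\tilde R$ be its universal étale covering and $\Pi=\operatorname{Aut}(\tilde R/R)$ its fundamental group. Any ring homomorphism $R\to L$ extends to $\varphi:\tilde R\to L_{\rm sep}$, and $\Pi$ permutes the extensions simply transitively. The relation $\tau\circ\varphi=\varphi\circ\varphi^*(\tau)$ defines a continuous homomorphism $\varphi^*:\Gamma_L\to\Pi$. We want to know which homomorphisms arise in this way.

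A *degree* on $R$ is a function $|\cdot|:R\to\mathbb R_{\geq0}$ such that $|0|=|1|=0$, $|f+g|\leq\max\{|f|,|g|\}$ and $|fg|\leq|f|+|g|$. For real $e>0$, an *arc of order $\leq e$* is a homomorphism $x$ from $R$ to a local field $N$ such that $\deg_Nx(f)\leq e|f|$ for all $f$. For $v>0$, let $\Pi^{(v)}$ be the closed subgroup generated by all the groups $\tilde x^*(\Gamma_N^{(ev)})$, where $e>0$ and $\tilde x$ extends an arc of order $\leq e$.

This is the usual way of bounding ramification by restriction to curves, cf. [EK], [Hi]. If $R=K$ is a local field and $|f|=\max\{0,\deg_Kf\}$, we recover the groups $\Gamma_K^{(v)}$. If $R$ is the coordinate ring of an affine variety, we can take for $|f|$ the least degree of a polynomial representing $f$.

Our main theorem is the following.

**Theorem A.** *Let $\rho:\Gamma_L\to\Pi$ be a wild continuous homomorphism and let $C>0$. The following conditions are equivalent:*

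a) *$\rho(\Gamma_L^{(Cv)})\subset\Pi^{(v)}$ for all sufficiently large $v$;*

b) *$\rho=\varphi^*$, where $\varphi:\tilde R\to L_{\rm sep}$ extends an arc $R\to L$ of order $\leq C$.*

*If they hold, then exactly one $\varphi$ with $\varphi^*=\rho$ is separable, i.e. satisfies $\varphi(\tilde R)\not\subset L_{\rm sep}^p$. It has order $\leq C$, and the others are its composites with powers of Frobenius.*

No finiteness or regularity condition is imposed on $R$, and nothing is assumed about the kernel or image of $\rho$ beyond wildness. When $R$ is a local field we obtain a Hom-form of the local analogue of the Grothendieck Conjecture.

**Theorem B.** *Let $K,L$ be local fields. A wild continuous homomorphism $\rho:\Gamma_L\to\Gamma_K$ comes from a continuous embedding $K\to L$ of ramification index $\leq C$ if and only if $\rho(\Gamma_L^{(Cv)})\subset\Gamma_K^{(v)}$ for all sufficiently large $v$.*

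Now let $R$ be an algebra over a local field $K=k((t))$. Fix a $K$-embedding $K_{\rm sep}\subset\tilde R$. It gives a homomorphism $\Pi\to\Gamma_K$, whose kernel we denote by $\Delta$. A *model* of $R$ is an $O_K$-subalgebra $R_0$ such that $R_0[1/t]=R$. It defines the degree $|f|=\min\{n\in\mathbb Z_{\geq0}\mid t^nf\in R_0\}$, and hence a filtration of $\Pi$. For example, $R$ can be a finitely generated or an affinoid $K$-algebra.

**Theorem C.** *For any model $R_0$, the set $\operatorname{Hom}_{O_K}(R_0,O_K)$ is in natural bijection with the set of $\Delta$-conjugacy classes of continuous sections $s:\Gamma_K\to\Pi$ such that $s(\Gamma_K^{(v)})\subset\Pi^{(v)}$ for all $v>0$.*

For connected affine $K$-schemes $S,X$ of finite type we use finitely generated models. Call a continuous homomorphism $\rho:\Pi_S\to\Pi_X$ over $\Gamma_K$ *filtered* if for every model of $S$ there is a model of $X$ such that $\rho(\Pi_S^{(v)})\subset\Pi_X^{(v)}$ for all $v>0$.

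**Theorem D.** *If $S$ is smooth, then $\operatorname{Hom}_K(S,X)$ is in natural bijection with the set of $\Delta_X$-conjugacy classes of filtered homomorphisms $\Pi_S\to\Pi_X$.*

All four theorems remain true, with the same proofs, for the maximal pro-$p$ quotients. One replaces the universal coverings by the maximal pro-$p$ coverings.

Mochizuki [Mo1] proved that isomorphisms of filtered Galois groups of finite extensions of $\mathbb Q_p$ come from field isomorphisms. Abrashkin proved this in any characteristic, for finite residue fields, first for $p>2$ [Ab1] and then for all $p$ and for pro-$p$ groups [Ab2]. The characteristic $p$ case of his theorem follows by applying Theorem B, with $C=1$, to an isomorphism and its inverse. Criteria for *open* homomorphisms to be geometric are known in characteristic 0, where they rest on Hodge–Tate theory [Mo2], [Ho], [Mu].

The Section and Hom Conjectures go back to [Gr]. Over $p$-adic fields, the birational Section Conjecture is due to Koenigsmann [Ko], a valuative form is due to Pop and Stix [PS], and the case of proper hyperbolic curves is the subject of the recent preprint [OA]. We know of no earlier description of the geometric sections over local fields of characteristic $p$. Theorems C and D need no hyperbolicity, in agreement with Achinger's expectation [Ac] that very strong anabelian statements hold for affine schemes in characteristic $p$. We do not treat proper varieties or mixed characteristic.

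Neither wildness nor the filtration can be omitted. For $L=\mathbb F_p((t))$ and $R=\mathbb F_p[T]$, every element of $\Pi$ gives an unramified homomorphism satisfying a), but only finitely many conjugacy classes of these come from points. For $R=K[T]$, every $\mathbb F_p$-linear retraction of $H^1(\Pi,\mathbb F_p)$ onto $H^1(\Gamma_K,\mathbb F_p)$ comes from a pro-$p$ section, because the maximal pro-$p$ quotient of $\Gamma_K$ is free. A retraction which kills the Artin–Schreier classes of all $aT$, $a\in K$, but not those of all $aT^{p+1}$, does not come from a point.

We take from [Ab1], [Ab2] the idea that ramification in nilpotent class 2 remembers multiplication. Those papers match explicit generators of the ramification ideals, which requires the filtration to be preserved exactly. A one-sided bound with an arbitrary constant needs a different argument.

First, we use cyclic coverings of large degree to turn a) into a linear bound, without an error term, for Artin–Schreier conductors over all finite extensions of $L$. The best constant in this bound is almost attained. Next, two relations of class 2 produce elements $\beta$ of arbitrarily large degree which almost attain it over one fixed extension. Finally, let $[f]$ be a reduced Artin–Schreier representative of the pull-back under $\rho$ of the class of $f$. We show that the maps $a\mapsto d[a^p\beta]/d[\beta]$ are almost multiplicative, and obtain $\varphi$ from their limit.

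Maps are composed from right to left. We write $\mathrm{Fr}$ for the $p$-th power map and $\wp=\mathrm{Fr}-\mathrm{id}$.

## 1. Differential forms and conductors

In this section $M\subset M'$ are finite extensions of $L$ in $L_{\rm sep}$, and $\deg=\deg_L$.

**1.1. Degrees of forms.** Let $\pi$ be a uniformiser of $M$ and $\Omega_M=M\,d\pi$. For $\omega=u\,d\pi/\pi$ set $\deg_M\omega=\deg u$. Thus degrees of forms are also measured in the normalisation of $L$. This number does not depend on $\pi$, and $\deg_Mdh\leq\deg h$ for $h\in M$. For $\omega\in\Omega_M$ and $w\in M'$ we have
$$\deg_{M'}\omega=\deg_M\omega-\delta(M'/M),\qquad \deg\operatorname{Tr}_{M'/M}w\leq\deg w-\delta(M'/M).\tag{1.1}$$
Here $\delta(M'/M)=v_L(\mathfrak D_{M'/M})+v_L(\pi_{M'})-v_L(\pi_M)$ is the logarithmic different, cf. [Se, Ch. III]. It is non-negative, additive in towers, and zero for tame extensions.

Separating the exponents divisible by $p$, we can write any $u\in M'$ as $v^p+u'$ with $\deg u'=\deg_{M'}du$. Hence
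$$\text{for }u\in M\text{ there is }v\in M'\text{ with }\deg(u-v^p)\leq\deg u-\delta(M'/M).\tag{1.2}$$

Set $\operatorname{cl}_M\omega=\inf_{c\in M}\deg_M(\omega+dc)$. If $\omega=\sum a_i\pi^i\,d\pi/\pi$, then $\operatorname{cl}_M\omega=\deg\sum_{p\mid i}a_i\pi^i$. So $\operatorname{cl}_M$ satisfies the ultrametric inequality, and
$$\operatorname{cl}_M(v^p\omega)=p\deg v+\operatorname{cl}_M\omega\qquad(v\in M).$$

**1.2. Reduced elements.** Call $h\in M$ *reduced* if $\deg h\leq0$ or $\deg_Mdh=\deg h$. The *conductor* $s_M(h)$ is the minimum of $\max\{0,\deg h'\}$ over $h'\in h+\wp M$. An element at which the minimum is attained is reduced, since otherwise its leading term is a $p$-th power and can be lowered. If $B$ is reduced and $\deg B>0$, then by looking at the leading term we get
$$\operatorname{cl}_M(B^{p-1}dB)=p\deg B.\tag{1.3}$$

**Lemma 1.1.** a) *Suppose $A\geq0$, $h\equiv h'\bmod\wp M$ and $\deg h,\deg h'\leq A$. Then $\deg_M(dh-dh')\leq A/p$. In particular, $\deg_Mdh\leq\max\{s_M(h),A/p\}$, and $s_M(h)=\max\{0,\deg h\}$ if $h$ is reduced.*

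b) *If $\wp y=h$, then $\delta(M(y)/M)=(1-1/p)s_M(h)$.*

*Proof.* a) We have $h-h'=\wp w$ with $\deg w\leq A/p$, and $d\wp w=-dw$.

b) We may assume that $h$ is reduced. If $\deg h\leq 0$, the extension is unramified. Otherwise it is totally ramified and $y$ is reduced of degree $(\deg h)/p$. Apply (1.1) to $dh=-dy$. ∎

**1.3. Ramification subgroups.** We need three standard facts. For the first two see [Se, Ch. IV]. The third is Schmid's formula for Artin–Schreier–Witt conductors, cf. [Br], [Ga].

(R1) A continuous embedding of local fields $K\to N$ of ramification index $e$ maps $\Gamma_N^{(ev)}$ into $\Gamma_K^{(v)}$. (It is a composite of an extension of the residue field, a finite separable extension and a power of Frobenius.)

(R2) If $M/L$ is Galois with ramification index $e$, and $w>2\delta(M/L)$, then $\Gamma_L^{(w)}=\Gamma_M^{(e(w-\delta(M/L)))}$. Indeed, let $i\geq 0$ be least such that the lower ramification groups of index $>i$ are trivial. Then $i/e\leq\delta(M/L)$, and the Herbrand function equals $x/e+\delta(M/L)$ for $x\geq i$.

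(R3) Any character $\Gamma_M\to\mathbb Z/p^n$ is given by a Witt vector $(h_0,\dots,h_{n-1})$ with reduced components. For $w>0$, it is trivial on $\Gamma_M^{(w)}$ if and only if $w>e(M/L)\max_ip^{n-1-i}s_M(h_i)$. For an arbitrary Witt vector, the character is trivial on $\Gamma_M^{(w)}$ whenever $w>0$ and $w>e(M/L)\max_ip^{n-1-i}\deg h_i$.

**1.4. Recovering a homomorphism from Artin–Schreier classes.** Let $A$ be a ring and $N$ a local field.

**Lemma 1.2.** *Let $\psi:A\to N$ be a homomorphism, and let $h,g\in A$ satisfy $\deg\psi(h)>0$ and $d\psi(g)\neq0$. For $a\in A$ let $X_n(a)$ be a reduced element congruent to $\psi(a^ph^{pn}g)$ modulo $\wp N$. Then*
$$\psi(h)^{-pn}dX_n(a)\longrightarrow\psi(a)^pd\psi(g),\qquad\text{hence}\qquad\psi(a)^p=\lim_n\frac{dX_n(a)}{dX_n(1)}.$$

*Proof.* By Lemma 1.1, the form $dX_n(a)-\psi(a)^p\psi(h)^{pn}d\psi(g)$ has degree at most $n\deg\psi(h)+\text{const}$. ∎

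**Lemma 1.3.** *Let $\psi_1,\psi_2:A\to N$ be homomorphisms, neither of which has image in $N^p$. If $\psi_1(A)\not\subset O_N$ and $\psi_1(f)\equiv\psi_2(f)\bmod\wp N$ for all $f$, then $\psi_1=\psi_2$.*

*Proof.* Choose $h$ with $\deg\psi_1(h)>0$. After interchanging $\psi_1$ and $\psi_2$ if necessary, we may also assume that $q=\psi_2(h)/\psi_1(h)\in O_N$. Choose $g$ with $d\psi_1(g)\neq0$. Lemma 1.1, applied to the two images of $a^ph^{pn}g$, gives
$$\psi_2(a)^pq^{pn}d\psi_2(g)\longrightarrow\psi_1(a)^pd\psi_1(g).$$
Comparison with the case $a=1$ shows that $\psi_2(a)^p=\psi_1(a)^p$. ∎

## 2. From the ramification filtration to conductors

From now until the end of Section 5, $\rho$ is wild and satisfies condition a) of Theorem A. We let $\Gamma_L$ act on $\tilde R$ through $\rho$. The map $\wp:\tilde R\to\tilde R$ is surjective with kernel $\mathbb F_p$.

**2.1. A degree on $\tilde R$.** For $f\in\tilde R$, let $\|f\|_0$ be the least non-negative number such that $\deg_N\tilde x(f)\leq e\|f\|_0$ for all $e>0$ and all extensions $\tilde x$ of arcs of order $\leq e$. It is finite because $f$ is integral over $R$. This is a $\Pi$-invariant degree on $\tilde R$, and $\|f\|_0\leq|f|$ on $R$. Moreover,
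$$\|f^n\|_0=n\|f\|_0,\qquad\|\wp f\|_0=p\|f\|_0.$$

**Lemma 2.1.** *Let $R'\subset\tilde R$ be a finite Galois covering of $R$ with group $G$, and let $\theta\in R'$ have trace $1$. Let $\tilde x:\tilde R\to N_{\rm sep}$ extend a homomorphism from $R$ to a local field $N$, and set $N'=N(\tilde xR')$. Then $\delta(N'/N)\leq\max_{\sigma\in G}\deg\tilde x(\sigma\theta)$.*

*Proof.* The map $\tilde x^*$ identifies $\operatorname{Gal}(N'/N)$ with a subgroup $H\subset G$. The sum of the $\tilde x(\sigma\theta)$ over representatives $\sigma$ of $H\backslash G$ has trace $1$ in $N$. Apply (1.1). ∎

Such a $\theta$ always exists, because $R'/R$ is étale.

**2.2. The maps $\lambda_M$.** For a finite extension $M$ of $L$ in $L_{\rm sep}$, set $R_M=\tilde R^{\,\Gamma_M}$. The union of these rings is $\tilde R$.

If $f\in R_M$ and $\wp y=f$, then $\tau\mapsto\tau y-y$ is a character $\Gamma_M\to\mathbb F_p$. Let $\lambda_M(f)\in M/\wp M$ be its Artin–Schreier class. The maps $\lambda_M$ are additive, vanish on $\wp R_M$, and are compatible with enlarging $M$ and with the action of $\Gamma_L$.

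We choose a reduced representative $[f]=[f]_M$ of $\lambda_M(f)$, and write $s_M(f)$ for its conductor. If $y'\in L_{\rm sep}$ and $\wp y'=[f]$, then $\tau y-y=\tau y'-y'$ for all $\tau\in\Gamma_M$. In particular, $y\in R_{M(y')}$.

**Proposition 2.2.** *For all $M$ and all $f\in R_M$ we have $s_M(f)\leq C\|f\|_0$.*

*Proof.* Take $R'$ and $\theta$ as in Lemma 2.1 with $f\in R'$. For $n\geq1$ choose $Y\in W_n(\tilde R)$ such that $\mathrm{Fr}\,Y-Y=(f,0,\dots,0)$. We claim that $\Pi^{(v)}$ fixes $Y$ if
$$v>2\|\theta\|_0+p^{n-1}\|f\|_0.\tag{2.1}$$

Let $\tilde x$ extend an arc $R\to N$ of order $\leq e$. In the normalisation of $N$ we have $\delta(N'/N)\leq e\|\theta\|_0$ and $\deg\tilde x(f)\leq e\|f\|_0$. By (R2) and (R3), the group $\Gamma_N^{(ev)}$ fixes $N'$ and $\tilde x(Y)$. So any $\sigma\in\tilde x^*(\Gamma_N^{(ev)})$ is trivial on $R'$, and the element $\sigma Y-Y\in W_n(\mathbb F_p)$ is killed by $\tilde x$. This element is therefore zero, which proves the claim.

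By condition a) and (R1), the character $\tau\mapsto\tau Y-Y$ of $\Gamma_M$ is trivial on $\Gamma_M^{(e(M/L)Cv)}$ whenever $v$ satisfies (2.1) and exceeds a fixed constant. Its reduction modulo $p$ has class $\lambda_M(f)$. By (R3),
$$p^{n-1}s_M(f)\leq Cp^{n-1}\|f\|_0+\text{const},$$
where the constant does not depend on $n$. Let $n\to\infty$. ∎

**2.3. Normalisation.** Some $s_M(f)$ is positive. Indeed, since $\rho$ is wild, there is an open normal subgroup $U\subset\Pi$ such that the fixed field $M'$ of $\rho^{-1}(U)$ is wildly ramified over $L$. Choose $M$ such that $M'/M$ is totally ramified and cyclic of degree $p$. By the additive Hilbert Theorem 90, there is $y\in\tilde R^{\,U}$ on which a generator of $\operatorname{Gal}(M'/M)$ acts by $y\mapsto y+1$. Then $s_M(\wp y)>0$.

Let $C_0$ be the least constant such that $s_M(f)\leq C_0\|f\|_0$ for all $M$ and $f$. Then $0<C_0\leq C$. Set $\|f\|=C_0\|f\|_0$. We obtain
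$$\deg[f]_M\leq s_M(f)\leq\|f\|,\qquad\sup_{M,\ \|f\|>0}\frac{s_M(f)}{\|f\|}=1.\tag{2.2}$$
The filtration will not be used again in the proof of Theorem A.

## 3. Two relations of nilpotent class 2

Propositions 3.3 and 3.4 below take the place of the generators $\mathcal F_\gamma$, $\gamma\in p\mathbb N$, of the ramification ideals in [Ab2, §4].

**3.1. Auxiliary lemmas.** Let $\gamma(Y,G)=(Y^p+G^p-(Y+G)^p)/p\in\mathbb Z[Y,G]$.

**Lemma 3.1.** *Let $g_i,x_i\in R_M$, $1\leq i\leq r$. Choose $y_i\in\tilde R$ and $y_i'\in L_{\rm sep}$ with $\wp y_i=g_i$ and $\wp y'_i=[g_i]$. Set $M'=M(y_1',\dots,y_r')$. Then there are $c,c'\in M$ such that*

a) *$\lambda_{M'}(\sum y_ix_i)$ is the class of $\sum y_i'[x_i]+c$;*

b) *$\lambda_{M'}(\gamma(y_1,g_1))$ is the class of $\gamma(y_1',[g_1])+c'$.*

*Proof.* a) Take $u_i,w\in\tilde R$ with $\wp u_i=x_i$ and $\wp w=\sum y_ix_i$. For $\tau\in\Gamma_M$ set $\chi_i(\tau)=\tau y_i-y_i$, $\xi_i(\tau)=\tau u_i-u_i$ and
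$$\kappa(\tau)=\tau w-w-\sum\chi_i(\tau)u_i.$$
Then $\wp\kappa(\tau)=0$, so $\kappa(\tau)\in\mathbb F_p$, and
$$\kappa(\sigma\tau)=\kappa(\sigma)+\kappa(\tau)+\sum\xi_i(\sigma)\chi_i(\tau).$$
The same construction in $L_{\rm sep}$, starting from $y_i'$ and $[x_i]$, gives the same characters $\chi_i,\xi_i$ and a function $\kappa'$. So $\kappa-\kappa'$ is a character of $\Gamma_M$. Let $c$ represent it, and restrict to $\Gamma_{M'}$, where all $\chi_i$ vanish.

b) The equation $\mathrm{Fr}(y_1,w)-(y_1,w)=(g_1,0)$ in $W_2(\tilde R)$ means that $\wp w=\gamma(y_1,g_1)$. The characters $\Gamma_M\to\mathbb Z/p^2$ given by $(g_1,0)$ and $([g_1],0)$ agree modulo $p$. They therefore differ by the character of some vector $(0,c')$. Restrict to $\Gamma_{M'}$ again. ∎

We have no control over the elements $c$ and $c'$. The next lemma eliminates them.

**Lemma 3.2.** *Let $M\subset M'$, $h\in M'$, $c\in M$ and $\omega\in\Omega_M$. Suppose that $\deg h\leq N$ and $\deg_M\omega\leq N$. Then*
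$$\operatorname{cl}_M\omega\leq\delta(M'/M)+\max\{N/p,\ s_{M'}(h+c),\ \deg_{M'}(dh-\omega)\}.$$

*Proof.* Write the right hand side as $\delta+S$. Since $\deg_M\omega\leq pS$, we may assume that $\delta<(p-1)S$. We may also assume that $c$ is reduced in $M$.

Set $A=\max\{pS,\deg c\}$. Lemma 1.1 gives $\deg_{M'}(dh+dc)\leq A/p$, and therefore
$$\deg_M(\omega+dc)\leq\delta+A/p.$$
If $\deg c>pS$, the left hand side equals $A$. Then $(1-1/p)A\leq\delta<(p-1)S$, a contradiction. So $A=pS$, and the displayed inequality gives the result. ∎

**3.2. The first relation.**

**Proposition 3.3.** *Let $b\in R_M$, $\|b\|\leq D$ and $s_M(b)>(1-p^{-1}+p^{-2})D$. Then*
$$\operatorname{cl}_M([b^{p-1}]\,d[b])=p\,s_M(b),\qquad\text{hence}\qquad s_M(b^{p-1})\geq(p-1)s_M(b).$$

*Proof.* For $p=2$ this is (1.3). Suppose $p>2$. Set $B=[b]$ and $X=[b^{p-1}]$, and let $\wp y=b$, $\wp y'=B$, $M'=M(y')$. Then $\delta=\delta(M'/M)\leq(1-1/p)D$.

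The polynomial $\gamma(Y,G)+YG^{p-1}$ involves only the monomials $Y^iG^{p-i}$ with $i\geq2$. Set $S=(p-2+2/p)D$. Then $\|\gamma(y,b)+yb^{p-1}\|\leq S$, and
$$h:=\gamma(y',B)+y'X=y'(X-B^{p-1})+h_2,\qquad\deg h_2\leq S.$$
By Lemma 3.1 and (2.2), $s_{M'}(h+c)\leq S$ for some $c\in M$.

Take $\omega=-(X-B^{p-1})dB$. Then $dh-\omega=y'd(X-B^{p-1})+dh_2$, and the first summand has degree at most $(p-1+1/p)D-\delta$ over $M'$. Both $\delta+S$ and $\delta+D$ are at most $(p-1+1/p)D$. So Lemma 3.2 with $N=pD$ gives
$$\operatorname{cl}_M\omega\leq(p-1+1/p)D<p\,s_M(b).$$
It remains to apply (1.3). ∎

**3.3. The second relation.**

**Proposition 3.4.** *Let $a,g,x\in R_M$ with $\|a\|\leq\alpha$, $\|g\|\leq G$, $\|x\|\leq H$. Let $\wp y_1=g$ and $\wp y_2=a^pg$. Suppose that $x=x_0^p+x_1$, where $x_0,x_1\in R_M[y_1,y_2]$ and $\|x_1\|\leq H_1\leq H$. Set $\delta_0=(1-p^{-2})G+(p-1)\alpha$. Then $\operatorname{cl}_M([x]\,d[a^pg]-[a^px]\,d[g])$ is at most*
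$$\max\Big\{H+p\alpha+\frac Gp,\quad\delta_0+\alpha+\frac{G+H}p,\quad\delta_0+p\alpha+\frac Gp+H_1\Big\}.$$

*Proof.* Let $\wp y_1'=[g]$, $\wp y_2'=[a^pg]$ and $M'=M(y_1',y_2')$. Since $a^pg=\wp(ay_1)+(a-a^p)y_1$, we have $s_{M(y_1')}(a^pg)\leq p\alpha+G/p$. By Lemma 1.1 b), $\delta=\delta(M'/M)\leq\delta_0$.

Set $z=y_2-ay_1$. Then $z^p=y_2-a^py_1$, so $\|z^p\|\leq p\alpha+G/p$. We have
$$y_2x-y_1a^px=z^px\equiv zx_0+z^px_1\bmod\wp R_{M'}.$$
Set $N=G+H+p\alpha$. Then $\|zx_0\|\leq N/p$. By Lemma 3.1 and (2.2), the element $h=y_2'[x]-y_1'[a^px]$ satisfies
$$s_{M'}(h+c)\leq\max\{N/p,\ p\alpha+G/p+H_1\}$$
for some $c\in M$.

Take $\omega=[a^px]\,d[g]-[x]\,d[a^pg]$. Then $dh-\omega=y_2'd[x]-y_1'd[a^px]$ has degree at most $H+p\alpha+G/p-\delta$ over $M'$. Apply Lemma 3.2. ∎

**Corollary 3.5.** a) *If $a,a',b\in R_M$, $\|a\|,\|a'\|\leq\alpha$ and $\|b\|\leq D$, then*
$$\operatorname{cl}_M\big([a'^pb^{p-1}]\,d[a^pb]-[(aa')^pb^{p-1}]\,d[b]\big)\leq(p-\tfrac14)D+3p\alpha.$$

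b) *If $p=2$, $y\in R_M$ and $m\geq3$, then*
$$\operatorname{cl}_M\big([y^m]\,d[y^m]-[y^{m+2}]\,d[y^{m-2}]\big)\leq\tfrac{23}{12}m\|y\|.$$

*Proof.* a) Take $g=b$, $x=a'^pb^{p-1}$ and $x_0=a'y_1^{p-1}$. We can use $G=D$, $H=(p-1)D+p\alpha$ and $H_1=(p-2+1/p)D+p\alpha$. The coefficients of $D$ in the three terms of the maximum are
$$p-1+p^{-1},\qquad2-p^{-2},\qquad p-(1-p^{-1})^2.$$
Each is at most $p-1/4$. The coefficients of $\alpha$ are at most $3p$.

b) Take $a=y$, $g=y^{m-2}$, $x=y^m$ and $x_0=x_1=y_2$. The three terms are $\|y\|$ times $\frac32m+1$, $\frac74m-\frac12$ and $\frac74m+\frac12$. ∎

## 4. Almost multiplicative maps

**4.1. Elements of large degree.** By (2.2) the ratio $s_M(f)/\|f\|$ can be close to $1$. We need this to happen over one field and with $\|f\|\to\infty$. Let $\varepsilon>0$ be small. Its value will be fixed in n.4.2 and will depend only on $p$.

**Proposition 4.1.** *There are a finite extension $M_0$ of $L$ and elements $\beta_n\in R_{M_0}$, $n\geq1$, such that $D_n=\|\beta_n\|\to\infty$ and $s_{M_0}(\beta_n)\geq(1-\varepsilon/2)D_n$. If $p>2$, we can take $\beta_{n+1}=\beta_n^{p-1}$.*

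*Proof.* Choose $M$ and $b\in R_M$ such that $s=s_M(b)\geq(1-\varepsilon/3)\|b\|>0$.

*The case $p>2$.* Take $M_0=M$ and $\beta_1=b$, and apply Proposition 3.3 repeatedly.

*The case $p=2$.* Let $B=[b]$, $\wp y=b$, $\wp y'=B$ and $M_0=M(y')$. Then $\delta(M_0/M)=s/2$. Apply Lemmas 3.1 and 3.2 with $h=y'B$, $\omega=B\,dB$ and $N=2s$. By (1.3) we obtain
$$2s\leq s/2+\max\{s,\ s_{M_0}(yb)\}.$$
So $s_{M_0}(yb)\geq3s/2$.

Set $s_m=s_{M_0}(y^m)$ and $E=\|y\|=\|b\|/2$. We have $yb\equiv y^3+y\bmod\wp R_{M_0}$ and $s_1\leq E<3s/2$. Therefore
$$s_3\geq(3-\varepsilon)E,\qquad s_3-s_1\geq(2-\varepsilon)E.$$
If $m\geq3$ and $s_m>\frac{23}{24}mE$, then Corollary 3.5 b) and (1.3) give
$$2s_m=\operatorname{cl}_{M_0}([y^{m+2}]\,d[y^{m-2}])\leq s_{m+2}+s_{m-2}.$$
For $\varepsilon<1/12$, induction now shows that $s_m-s_{m-2}\geq(2-\varepsilon)E$ and $s_m\geq(1-\varepsilon/2)mE$ for all odd $m\geq3$. Take $\beta_n=y^{2n+1}$. ∎

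Set $\omega_n=d[\beta_n]_{M_0}$, and fix a finite extension $M\supset M_0$. By (1.1) and Lemma 1.1, for all sufficiently large $n$,
$$\deg_M(d[\beta_n]_M-\omega_n)\leq D_n/p,\qquad s_M(\beta_n)=\deg_M\omega_n\geq(1-\varepsilon)D_n.\tag{4.1}$$

**4.2. The maps $u_n$.** For $a\in R_M$ define
$$u_n(a)=\frac{d[a^p\beta_n]_M}{\omega_n}\in M.$$

**Proposition 4.2.** *There is a constant $c\geq p$, depending only on $p$, with the following property. If $\varepsilon$ is small enough in terms of $p$, and $n\geq n_0(M)$, then for all $a,a'\in R_M$ with $\|a\|,\|a'\|\leq\alpha$,*
$$\deg u_n(a)\leq c(\varepsilon D_n+\alpha),$$
$$\deg\big(u_n(aa')-u_n(a)u_n(a')\big)\leq-\frac{D_n}{4p}+c(\varepsilon D_n+\alpha).$$

*Proof.* The first inequality follows from (2.2) and (4.1). For the second, drop the index $n$. Write $O$ for any quantity bounded by $\varepsilon D+\alpha$ times a constant which depends only on $p$.

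*1st step.* We construct an extension $M_1\supset M$, a number $D'\in[D/2,D]$, an element $b\in R_{M_1}$ and elements $v(a)\in M_1$ such that
$$\|b\|\leq D',\qquad s_{M_1}(b)\geq D'-\varepsilon D,\tag{4.2}$$
$$\deg(u(a)-v(a)^p)\leq-D/p+O,\tag{4.3}$$
$$\deg_{M_1}\big(d[a^pb]_{M_1}-v(a)^pd[b]_{M_1}\big)\leq D'-D/p+O.\tag{4.4}$$

If $p=2$, a ratio of exact forms is a square. So we take $M_1=M$, $D'=D$, $b=\beta$ and $v(a)^2=u(a)$, and use (4.1).

Suppose $p>2$. Let $\wp y=\beta_{n-1}$, $\wp y'=[\beta_{n-1}]_M$ and $M_1=M(y')$. Since $D_{n-1}=D/(p-1)$, Lemma 1.1 b) and (4.1) give
$$(1-\varepsilon)D/p\leq\delta(M_1/M)\leq D/p.$$
Now (1.2) provides elements $v(a)$ satisfying (4.3).

Set $D'=(1-1/p)D$ and
$$b=\beta-y^{p(p-1)}=(y^p-y)^{p-1}-y^{p(p-1)}.$$
This is a polynomial in $y$ of degree $(p-1)^2$, and $\|y\|=D/(p(p-1))$. Hence $\|b\|\leq D'$. Further, $a^pb\equiv a^p\beta-ay^{p-1}\bmod\wp R_{M_1}$ and $\|ay^{p-1}\|\leq\alpha+D/p$. By Lemma 1.1 and (4.1),
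$$\deg_{M_1}\big(d[a^pb]_{M_1}-u(a)\omega\big)\leq\alpha+D/p,\qquad\deg_{M_1}\big(d[b]_{M_1}-\omega\big)\leq D/p.$$
The number $\deg_{M_1}\omega$ differs from $D'$ by at most $\varepsilon D$, and $D/p\leq D'-D/p$. This gives (4.2) and, together with (4.3), also (4.4).

*2nd step.* Work over $M_1$ and set $\mu(a)=[a^pb^{p-1}]\,d[b]$. Corollary 3.5 a) and (4.4) give
$$\operatorname{cl}_{M_1}\big(v(a)^p\mu(a')-\mu(aa')\big)\leq pD'-\frac D{4p}+O.$$
Apply this to the pairs $(a,a')$, $(a',1)$ and $(aa',1)$. Since $\deg v(a)^p\leq O$, we obtain
$$\operatorname{cl}_{M_1}\big((v(a)v(a')-v(aa'))^p\mu(1)\big)\leq pD'-\frac D{4p}+O.$$
For small $\varepsilon$, Proposition 3.3 and (4.2) give $\operatorname{cl}_{M_1}\mu(1)\geq pD'-p\varepsilon D$. Therefore
$$\deg\big(v(a)^pv(a')^p-v(aa')^p\big)\leq-\frac D{4p}+O.$$
By (4.3) we can replace $v^p$ by $u$ in this inequality. ∎

We now fix $\varepsilon$ so that, in addition, $c\varepsilon\leq1/(8p)$.

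**Corollary 4.3.** *For each $a\in R_M$, the sequence $u_n(a)$ is bounded in $M$.*

*Proof.* Let $\alpha=\max\{1,\|a\|\}$ and $m=\lfloor D_n/(8pc\alpha)\rfloor$, where $n$ is large. For $1\leq j\leq m$, Proposition 4.2 gives
$$\deg\big(u_n(a^{j+1})-u_n(a^j)u_n(a)\big)\leq0.$$
If $\deg u_n(a)>0$, it follows by induction that
$$m\deg u_n(a)=\deg u_n(a^m)\leq c(\varepsilon D_n+m\alpha)\leq D_n/(4p).$$
The ratio $D_n/m$ is bounded as $n\to\infty$. ∎

## 5. Proof of the main theorem

The implication b) $\Rightarrow$ a) of Theorem A holds by the definition of $\Pi^{(v)}$. We prove the converse. Below, $M$ runs over the finite Galois extensions of $L$ containing $M_0$.

**5.1. Passing to the limit.** Fix a non-principal ultrafilter on $\mathbb N$. Let $M^\natural$ be the ring of bounded sequences in $M$ modulo those which tend to $0$ along it. If $M=k_M((\pi))$, then $M^\natural=k_M^\natural((\pi))$, where $k_M^\natural$ is the ultrapower of $k_M$. So $M^\natural$ is a local field in which $M$ is closed, and reduced elements of $M$ remain reduced in $M^\natural$. For $M\subset M'$ we have $M'^\natural=M'\otimes_MM^\natural$.

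By Corollary 4.3 the $u_n$ define a map $\varphi:R_M\to M^\natural$. It is multiplicative by Proposition 4.2.

Suppose that $[a^p\beta_n]_M$ is replaced by any congruent element of degree at most $D_n+\text{const}$. By Lemma 1.1 and (4.1), $u_n(a)$ then changes by an element of degree at most $(1/p-1+\varepsilon)D_n+\text{const}$, which tends to $0$. It follows that $\varphi$ is additive, that $\varphi(1)=1$, and that $\varphi$ is compatible with enlarging $M$. Since $\Gamma_{M_0}$ fixes $\beta_n$ and $\omega_n$, it also follows that $\varphi$ commutes with $\Gamma_{M_0}$.

Let $f\in R_M$, $\wp y=f$ and $\wp y'=[f]$. Then $\varphi(y)-y'$ is $\Gamma_M$-invariant. Hence
$$\varphi(f)\equiv[f]_M\bmod\wp M^\natural.\tag{5.1}$$
In particular, by (4.1) there is $h\in R_M$ with $\deg\varphi(h)>0$.

**5.2. Descent to $L_{\rm sep}$.** Since $\deg\varphi(h)>0$, there is a largest $j$ such that $\varphi(R_M)\subset(M^\natural)^{p^j}$. The homomorphism $\psi=\mathrm{Fr}^{-j}\circ\varphi$ on $R_M$ also satisfies (5.1), and $d\psi(g)\neq0$ for some $g\in R_M$. By Lemma 1.2,
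$$\psi(a)^p=\lim_n\frac{d[a^ph^{pn}g]}{d[h^{pn}g]}\in M.\tag{5.2}$$
As $M\cap(M^\natural)^p=M^p$, we get $\psi(a)\in M$.

So $\varphi$ is a $\Gamma_{M_0}$-equivariant homomorphism $\tilde R\to L_{\rm sep}$. After extracting $p$-th roots finitely many times, we may assume that it is separable.

**5.3. Uniqueness and equivariance.** Let $\varphi_1,\varphi_2:\tilde R\to L_{\rm sep}$ be separable homomorphisms which commute with some open subgroup of $\Gamma_L$. For all sufficiently large $M$, both map $R_M$ to $M$, neither maps it into $M^p$, and both lift $\lambda_M$, as in (5.1). By (4.1) their images are not contained in $O_M$. Lemma 1.3 gives $\varphi_1=\varphi_2$.

For $\tau\in\Gamma_L$ this applies to $\varphi$ and $\tau\circ\varphi\circ\rho(\tau)^{-1}$. Hence $\varphi$ commutes with the whole group $\Gamma_L$. This means that $\varphi(R)\subset L$ and $\varphi^*=\rho$.

Any other homomorphism inducing $\rho$ also lifts the maps $\lambda_M$, so it takes some value of positive degree. It is therefore a power of Frobenius composed with a separable homomorphism, and the latter must be $\varphi$.

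**5.4. The order of $\varphi$.** Let $h\in R$ and $\deg\varphi(h)>0$. Choose $M$ and $g\in R_M$ such that $d\varphi(g)\neq0$. By Lemma 1.2 and (2.2), for large $n$,
$$pn\deg\varphi(h)+\deg_Md\varphi(g)=\deg_Md[h^{pn}g]\leq pn\|h\|+\|g\|.$$
Thus $\deg\varphi(h)\leq\|h\|\leq C|h|$. This completes the proof of Theorem A. ∎

**5.5. Proof of Theorem B.** The condition is necessary by (R1). Conversely, take $R=K$ with $|f|=\max\{0,\deg_Kf\}$. The identity is an arc of order $\leq1$, so $\Gamma_K^{(v)}\subset\Pi^{(v)}$. Theorem A gives $\varphi$ with $\varphi(O_K)\subset O_L$ and $\deg_L\varphi(t^{-1})\leq C$, where $t$ is a uniformiser of $K$. Since $\rho$ is ramified, $\varphi(K)\not\subset O_L$. So $0<v_L(\varphi(t))\leq C$, as required. ∎

## 6. Sections and morphisms over a local field

In this section $K=k((t))$, and $\deg$ and $\delta$ are normalised with respect to $K$.

**6.1. Proof of Theorem C.** A point $R_0\to O_K$ is an arc of order $\leq1$. It has a $K_{\rm sep}$-linear extension $\tilde R\to K_{\rm sep}$, unique up to $\Delta$. This extension induces a section compatible with the filtrations.

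Conversely, let $s$ be such a section. It is injective, hence wild. By Theorem A, $s=\varphi^*$ for a unique separable $\varphi$, and $\varphi$ has order $\leq1$. The restriction of $\varphi$ to $K_{\rm sep}$ induces the identity of $\Gamma_K$. By the uniqueness statement of Theorem A for the ring $K$, this restriction is $\mathrm{Fr}^j$ for some $j\geq0$. But
$$p^j=\deg\varphi(t^{-1})\leq|t^{-1}|\leq1,$$
so $j=0$. Finally, $\varphi(R_0)\subset O_K$ because the degree vanishes on $R_0$.

Every $K_{\rm sep}$-linear homomorphism is separable. So the uniqueness of $\varphi$ shows that different points give non-conjugate sections. ∎

**6.2. A criterion for a function to be regular.** A subset of $S(K_{\rm sep})$ is *bounded* if every regular function is bounded on it. For $m>0$ prime to $p$, let $K_m=K(\xi_m)$, where $\wp\xi_m=t^{-m}$. The use of traces from these highly ramified extensions follows an idea of Tate [Ta].

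**Proposition 6.1.** *Let $S=\operatorname{Spec}A$ be smooth over $K$. Let $u:S(K_{\rm sep})\to K_{\rm sep}$ be a $\Gamma_K$-equivariant function which is bounded on bounded sets. Suppose that for $K'=K$, and for $K'=K_m$ with $m$ large, the following holds: for every $\theta\in K'$ there is $g\in A\otimes_KK'$ such that*
$$\theta u(y)\equiv g(y)\bmod\wp K'(y)\qquad\text{for all }y\in S(K_{\rm sep}).$$
*Then $u\in A$.*

*Proof.* The statement is local on $S$. In characteristic $p$, an affine scheme which is étale over an affine space is also finite étale over an affine space [Ac, §5]. (One uses Nagata's proof of Noether normalisation with exponents divisible by $p$.) So we may assume that $A$ is finite étale over $K[T_1,\dots,T_n]$.

By the Quillen–Suslin theorem, $A$ is free over this ring. By étaleness, the $p$-th powers of the elements of a basis again form a basis. Fix such a basis $(e_i)$ of $p$-th powers, and let $(e_i^*)$ be its dual for the trace form.

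For an integer $r\geq1$, let $S_r$ be the set of points at which $\deg T_j\leq r$ for all $j$. For $g=\sum g_ie_i\in A\otimes K'$, let $|g|_r$ be the largest Gauss degree of the $g_i$, where each $T_j$ has degree $r$. Let $A_r$ be the corresponding completion of $A$. The constants in $O(r)$ below do not depend on $K'$.

We have $\deg g(y)\leq|g|_r+O(r)$ on $S_r$. If $z$ is a point of the affine space, then
$$g_i(z)=\sum_{y\mapsto z}e_i^*(y)g(y),\qquad d(g_i(z))=\sum_{y\mapsto z}e_i^*(y)\,d(g(y)).\tag{6.1}$$
If $y\in S_r$ lies over $z$, then Lemma 2.1 gives
$$\delta(K'(y)/K'(z))\leq O(r).\tag{6.2}$$

*1st step: conductors at points control $g$ modulo $p$-th powers.* Write $K'=k((t'))$ and expand the $g_i$ in monomials $t'^lT^\nu$ over $k$. Let $g^\flat$ be the part of $g$ with $(l,\nu)\not\equiv0\bmod p$. Then $g-g^\flat$ is a $p$-th power.

We claim that if $g\in A_r\otimes K'$ and $s_{K'(y)}(g(y))\leq N$ for all $y\in S_r$, then
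$$|g^\flat|_r\leq\max\{N,|g|_r/p\}+O(r).\tag{6.3}$$

Let $t'^lT^\nu$ be a monomial of largest degree in $g^\flat$, occurring in $g_i$. Take $z_j=c_jt'^{a_j}$, where $c_j\in\bar k^\times$ and $a_j\in\mathbb Z_{(p)}$. We choose the $a_j$ so that $l+\sum a_j\nu_j\not\equiv0\bmod p$ and each $\deg z_j$ is slightly less than $r$. For general $c_j$, the degree of $d(g_i(z))/d\log t'$ is then at least $|g^\flat|_r-1$.

The extension $K'(z)/K'$ is tame. By Lemma 1.1, (1.1) and (6.2), for every $y$ over $z$ the degree of $d(g(y))/d\log t'$ is at most the right hand side of (6.3). The claim now follows from (6.1).

*2nd step: $u$ is analytic.* Fix $r$, and let $N_r\geq0$ bound $\deg u$ on $S_r$. Take $K'=K_m$ and $\theta=-\xi_m^{p-1}$. Then $\operatorname{Tr}\theta=1$ and
$$\deg\theta=\delta(K_m/K)=(1-1/p)m=:\delta_m.$$

Let $g$ be given by the hypothesis. It satisfies (6.3) with $N=\delta_m+N_r$. Write $g=w^p+g^\flat$, where $|w|_r\leq|g|_r/p+O(r)$, and replace $g$ by $w+g^\flat$. After finitely many repetitions we have $|g|_r\leq\delta_m+N_r+O(r)$. Then for $y\in S_r$,
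$$\theta u(y)-g(y)=\wp w_y,\qquad w_y\in K_m(y),\qquad\deg w_y\leq\delta_m/p+N_r+O(r).$$

Set $G_m=\operatorname{Tr}_{K_m/K}g\in A$. If $\delta(K(y)/K)<\delta_m$, then $K_m(y)/K(y)$ has degree $p$ and logarithmic different at least $\delta_m-\delta(K(y)/K)$. Taking traces gives $u(y)-G_m(y)=\wp\operatorname{Tr}w_y$, and by (1.1),
$$\deg\operatorname{Tr}w_y\leq-(1-1/p)\delta_m+\delta(K(y)/K)+N_r+O(r).$$

Thus $G_m\to u$ pointwise on $S_r$. By (6.2), the convergence is uniform on the points lying over $z=(c_jt^{-r})$, $c_j\in\bar k$. By (6.1), the values at these points determine $|\cdot|_r$ up to $O(r)$. So $G_m$ converges in $A_r$, and its limit represents $u$ on $S_r$. As $r$ is arbitrary, $u=\sum u_ie_i$ with entire power series $u_i$.

*3rd step: $u$ has polynomial growth.* Take $K'=K$, and let $g_{(1)},g_{(t)}\in A$ correspond to $\theta=1$ and $\theta=t$. Apply (6.3) with $N=0$ to $u-g_{(1)}$ and $tu-g_{(t)}$. It shows that $|u^\flat|_r$ and $|(tu)^\flat|_r$ are at most $\max\{0,|u|_r/p\}+O(r)$.

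Every monomial of $u$ occurs in $u^\flat$ or, after multiplication by $t$, in $(tu)^\flat$. Hence $|u|_r\leq\max\{0,|u|_r/p\}+O(r)$, and so $|u|_r\leq O(r)$. Therefore the $u_i$ are polynomials. ∎

**6.3. Proof of Theorem D.** Let $X=\operatorname{Spec}R$ and $S=\operatorname{Spec}A$. Given a $K$-homomorphism $R\to A$ and a model $A_0$, we can multiply generators of $R$ by a power of $t$ to obtain a model $R_0$ which maps to $A_0$. Then arcs of $A$ restrict to arcs of $R$ with the same bound on the order. So the induced homomorphism $\Pi_S\to\Pi_X$ is filtered.

Conversely, let $\rho$ be filtered. Let $\tilde S$ be the set of $K$-homomorphisms $y:\tilde A\to K_{\rm sep}$. For $y\in\tilde S$, choose a finite extension $M/K$ containing $y(A)$ and a model $A_0$ with $y(A_0)\subset O_M$. Let $R_0$ be a model of $R$ associated with $A_0$.

The restriction $y|_A$ is an arc of order $\leq e(M/K)$. So Theorem A applies to the wild homomorphism $\rho\circ y^*$ with $C=e(M/K)$. Let $y^\rho:\tilde R\to K_{\rm sep}$ be the separable homomorphism which induces it. As in n.6.1, $y^\rho$ agrees with $y$ on $K_{\rm sep}$, and $y^\rho(R_0)\subset O_M$. By uniqueness, $y^\rho$ is independent of the choices, and
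$$(\tau\circ y\circ\sigma)^\rho=\tau\circ y^\rho\circ\rho(\sigma)\qquad(\tau\in\Gamma_K,\ \sigma\in\Pi_S).\tag{6.4}$$

Let $f\in\tilde R$. Choose an open subgroup $U\subset\Pi_S$ such that $\rho(U)$ fixes $f$, and set $A_U=\tilde A^{\,U}$. By (6.4), $u(y)=y^\rho(f)$ is a $\Gamma_K$-equivariant function on $\tilde S/U=\operatorname{Hom}_K(A_U,K_{\rm sep})$. It is bounded on bounded sets, because one model $A_0$ serves for all points of such a set and $f$ is integral over $R$.

We check the remaining hypothesis of Proposition 6.1. Let $K'=K$, or $K'=K_m$ with $m$ so large that $K_m\not\subset A_U$. Then $A_U\otimes K'=A_{U'}$ for an open subgroup $U'\subset U$. For $\theta\in K'$ take $w\in\tilde R$ with $\wp w=\theta f$. By Artin–Schreier theory there is $w'\in\tilde A$ such that
$$\rho(\sigma)w-w=\sigma w'-w'\qquad(\sigma\in U').$$
Set $g=\wp w'\in A_{U'}$. By (6.4), the element $y^\rho(w)-y(w')$ lies in the field $y(A_{U'})$. Applying $\wp$ gives the required congruence.

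By Proposition 6.1 there is $\Phi(f)\in\tilde A$ such that $y^\rho(f)=y(\Phi(f))$ for all $y\in\tilde S$. It is unique, because separable points are dense in a smooth scheme. Hence $\Phi:\tilde R\to\tilde A$ is a homomorphism of $K_{\rm sep}$-algebras. By (6.4), $\Phi\circ\rho(\sigma)=\sigma\circ\Phi$ for all $\sigma\in\Pi_S$. So $\Phi(R)\subset A$, and the corresponding morphism $S\to X$ induces $\rho$.

Finally, let $\Phi'$ be another $K_{\rm sep}$-homomorphism inducing $\rho$. The uniqueness in Theorem A gives $y\circ\Phi'=y^\rho$ for all $y$, so $\Phi'=\Phi$. Thus the $\Delta_X$-conjugacy class of $\rho$ determines the morphism. ∎
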